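\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{{\mathbb B_N}}
\newcommand{\sn}{{\mathbb S_N}}
\newcommand{\cn}{\mathbb C^N}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Holomorphic functions with smooth boundary modulus]
{Holomorphic functions with smooth boundary modulus on domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider holomorphic functions, continuous up to the boundary, on a smoothly bounded domain of finite type $m$ in $\cn$, $N\ge2$. If the boundary modulus has smoothness $\alpha$, then the function has smoothness $\alpha/m$. This holds for every $\alpha>0$, with a sharp norm estimate and with no hypothesis on the zeros. It follows from a theorem at a single boundary point, according to which no smoothness is lost in the non-isotropic scale. This answers Vasilyev's questions about higher orders and general domains. We also obtain equivalent norms, involving only the boundary modulus, on the holomorphic Lipschitz spaces of all orders.
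\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\cn$, $N\ge2$, be a bounded domain with $C^\infty$ boundary $M$, and let $\nu_p$ be the inner unit normal at $p\in M$. By $A(\Omega)$ we mean the algebra of functions holomorphic in $\Omega$ and continuous on $\overline\Omega$, with the norm $\|f\|_\infty=\max_M|f|$. The array of derivatives of order $k$ of $f$ is written $\nabla^kf$. The unit ball, the unit sphere and the unit circle are $\bn$, $\sn$ and $\T$.

We say that $\Omega$ has type at most $m$ if no smooth complex hypersurface has order of contact greater than $m$ with $M$. Equivalently, the commutators of length at most $m$ of the complex tangential vector fields span every tangent space of $M$ (see \cite{BG}). For strictly pseudoconvex domains $m=2$.

\emph{Convention}. Throughout, $\Omega$ has type at most $m$; it need not be pseudoconvex. We fix a small $\delta_0=\delta_0(\Omega)>0$. The positive constants $c,C$ depend only on $\Omega$ and on the exponents, degrees and bounds that have been fixed. The same applies to the threshold in the phrase ``$\delta$ is small''. We write $a\asymp b$ for $cb\le a\le Cb$.

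\subsection{Lipschitz spaces}
For $\beta>0$ the space $\Lambda_\beta(\Omega)$ is formed by the functions $f\in A(\Omega)$ with
\[
\|f\|_{\Lambda_\beta(\Omega)}=\|f\|_\infty+\sup_{p\in M,\ 0<s\le\delta_0}s^{k-\beta}|\nabla^kf(p+s\nu_p)|<\infty .
\]
Here $k>\beta$ is an integer, and different $k$ give equivalent norms. This is the holomorphic part of the H\"older--Zygmund class of order $\beta$ on $\overline\Omega$. The H\"older--Zygmund class on $M$ is denoted by $\Lambda_\alpha(M)$. On a coordinate ball of radius $r$, a function $u$ of this class differs from a polynomial of degree at most $\alpha$ by no more than $C\|u\|_{\Lambda_\alpha(M)}r^\alpha$. See \cite{Kr} for these spaces.

By the Carleson--Jacobs--Havin--Shamoyan theorem, an outer function in the disc whose modulus has smoothness $\alpha$ on $\T$ has smoothness $\alpha/2$; see \cite{HS}, and \cite{Sh1} for arbitrary orders. A version at one point is due to Vasin, Kislyakov and Medvedev \cite{VKM}. For the ball the following two results are known. We write
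\[
K(\xi,\delta)=\{\zeta\in\sn:|1-\langle\zeta,\xi\rangle|\le\delta\}.
\]

\begin{other}[Shirokov \cite{Sh2}]\label{thA}
Let $0<\alpha\le1$ and let $f\in A(\bn)$ have no zeros in $\bn$. If $|f|$ is $\alpha$-H\"older on $\sn$, then $f\in\Lambda_{\alpha/2}(\bn)$.
\end{other}

\begin{other}[Vasilyev \cite{V}]\label{thB}
Let $0<\alpha<1$, $\xi\in\sn$, and let $f\in A(\bn)$ have no zeros in $\bn$. If $|f(\zeta)|-|f(\xi)|=O(|1-\langle\zeta,\xi\rangle|^\alpha)$ on $\sn$, then the mean oscillation of $f$ over $K(\xi,\delta)$ is $O(\delta^{\alpha/2})$.
\end{other}

The constant in Theorem \ref{thB} depends on the integrals of $|\log|f||$ over the slices of the sphere. Vasilyev \cite[Section 1]{V} left open whether his results hold for $\alpha>1$ and whether they extend to more general domains. We settle both questions for Theorem \ref{thB}, and with them the corresponding questions for Theorem \ref{thA}. The global result is as follows.

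\begin{thm}\label{global}
Let $\alpha>0$ and $f\in A(\Omega)$. If $|f|\in\Lambda_\alpha(M)$, then $f\in\Lambda_{\alpha/m}(\Omega)$ and
\begin{equation}\label{g1}
\|f\|_{\Lambda_{\alpha/m}(\Omega)}\le C\big\||f|\big\|_{\Lambda_\alpha(M)}.
\end{equation}
If $|f|^2\in\Lambda_\alpha(M)$, then $f\in\Lambda_{\alpha/(2m)}(\Omega)$ and
\begin{equation}\label{g2}
\|f\|_{\Lambda_{\alpha/(2m)}(\Omega)}\le C\big\||f|^2\big\|_{\Lambda_\alpha(M)}^{1/2}.
\end{equation}
\end{thm}

\begin{cor}
A function $f\in A(\Omega)$ belongs to $C^\infty(\overline\Omega)$ if and only if $|f|^2\in C^\infty(M)$.
\end{cor}

Nothing is assumed about the zeros of $f$ or the integrability of $\log|f|$. In the disc no such estimates are possible, as the functions $z^j$ show. The sharpness of the exponents is discussed in Section \ref{remarks}.

\subsection{Smoothness at one point}
For each $p\in M$ there are coordinates $(z,w)\in\mathbb C^{N-1}\times\mathbb C$, given by
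\[
\Phi_p(z,w)=p+U_p\big(z,w+H_p(z)\big),
\]
in which $\Omega$ is described near the origin by $\im w>\phi_p(z,\re w)$, where
\begin{equation}\label{normal}
\phi_p(z,t)=P_p(z)+O(|z|^{m+1}+|z||t|+t^2).
\end{equation}
Here $U_p$ is unitary, $U_p(0,i)=\nu_p$, and $H_p(z)=O(|z|^2)$ is a holomorphic polynomial of degree at most $m$. The real polynomial $P_p$ is nonzero and has no pluriharmonic terms (see Section \ref{scaling}). Let $P_p=\sum_{j=2}^mP_{p,j}$ be its homogeneous expansion, and define $\tau=\tau(p,\delta)>0$ by
\[
\sum_{j=2}^m\|P_{p,j}\|\tau^j=\delta,\qquad \|P_{p,j}\|=\max_{|z|\le1}|P_{p,j}(z)|.
\]
The non-isotropic boxes, in the spirit of \cite{NSW}, are
\[
S(p,\delta)=\{\Phi_p(z,t+i\phi_p(z,t)):\ |z|\le\tau(p,\delta),\ |t|\le\delta\},\qquad 0<\delta\le\delta_0 .
\]
Let $\mathcal P_d$ be the space of real polynomials of degree at most $d$ in $\re z$, $\im z$, $t$. Put
\[
E_d(f;p,\delta)=\inf_{Q\in\mathcal P_d}\ \sup_{S(p,\delta)}\big||f|-|Q|^{1/2}\big| .
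\]
This number depends only on the boundary modulus of $f$. Taking $Q=\Pi^2$, we see that $E_{2d}$ does not exceed the distance from $|f|$ to any $\Pi\in\mathcal P_d$ on $S(p,\delta)$. Our main theorem concerns this quantity.

\begin{thm}\label{main}
Let $\beta>0$, and let $d\ge1$ and $k>m\beta$ be integers. Suppose that $f\in A(\Omega)$, $\|f\|_\infty\le1$, and that at some point $\xi\in M$
\begin{equation}\label{hyp}
E_d(f;\xi,\delta)\le\delta^\beta,\qquad 0<\delta\le\delta_0 .
\end{equation}
Then, for $0<\delta\le\delta_0$,
\begin{equation}\label{m1}
|\nabla^kf(\xi+\delta\nu_\xi)|\le C\delta^{\beta-k},
\end{equation}
and there is a holomorphic polynomial $q_\delta(z,w)$ of degree less than $k$ such that
\begin{equation}\label{m2}
\bigg(\frac1{|S(\xi,\delta)|}\int_{S(\xi,\delta)}|f-q_\delta\circ\Phi_\xi^{-1}|^2\bigg)^{1/2}\le C\delta^\beta .
\end{equation}
The mean is taken with respect to surface measure, and $C$ does not depend on $f$, $\xi$ or $\delta$.
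\end{thm}

For the ball we have $m=2$ and $H_p=0$, and $S(\xi,\delta)$ lies between $K(\xi,c\delta)$ and $K(\xi,C\delta)$. Hence the theorem contains the following statement.

\begin{cor}\label{ball}
Let $\alpha>0$, $f\in A(\bn)$ and $\xi\in\sn$. Suppose that
\[
|f(\zeta)|-\Pi(\zeta)=O(|1-\langle\zeta,\xi\rangle|^\alpha),\qquad\zeta\in\sn,
\]
for a real polynomial $\Pi$. Then the distance from $f$ to the holomorphic polynomials of degree at most $2\alpha$, in the quadratic mean over $K(\xi,\delta)$, is $O(\delta^\alpha)$.
\end{cor}

So the halving of the exponent does not occur when both sides are measured non-isotropically. Theorem \ref{thB}, without its hypothesis on zeros, results from using $\alpha/2$ in place of $\alpha$.

Condition \eqref{hyp}, imposed at all points, is also necessary for membership in $\Lambda_\beta(\Omega)$.

\begin{thm}\label{char}
Let $\beta>0$, let $k>m\beta$ be an integer, and let $d\ge2k(2k+m)$. Then for all $f\in A(\Omega)$
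\[
\|f\|_{\Lambda_\beta(\Omega)}\asymp\|f\|_\infty+\sup_{p\in M,\ 0<\delta\le\delta_0}\delta^{-\beta}E_d(f;p,\delta).
\]
\end{thm}

In the disc, descriptions of Lipschitz spaces by means of the modulus were found by Shirokov \cite{Sh1} and Dyakonov \cite{D}. They necessarily concern outer functions or use the values of $|f|$ inside the disc.

Section \ref{scaling} contains the geometry of the boxes. In Section \ref{minimum} we show that $f$ is bounded away from zero near a piece of the boundary on which $|f|$ is almost constant. In Section \ref{approx} we deduce \eqref{m2} from a weighted form of \eqref{m1}. That weighted estimate is proved in Section \ref{proofs}, by contradiction. The proof combines Pinchuk's scaling of domains \cite{P} with the blow-up argument used by Simon \cite{Si} for Schauder estimates.

\section{Rescaled domains}\label{scaling}

We recall how $\Phi_p$ is obtained. After a translation and a unitary map, the graphing function $\phi$ vanishes to second order at $0$. Let $\im H_j(z)$ be the pluriharmonic part of the term of degree $j$ in $\phi(z,0)$. Replacing $w$ by $w+H_j(z)$ removes this part and preserves the terms of lower degree. We do this for $j=2,\dots,m$. The remaining polynomial $P_p$ is nonzero, since otherwise $\{w=0\}$ would have order of contact greater than $m$.

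The construction is continuous in $(p,U_p)$, which ranges over a compact set. Hence all bounds on $\Phi_p^{\pm1}$ and $\phi_p$ are uniform, and $\sum_j\|P_{p,j}\|\asymp1$. It follows that
\begin{equation}\label{tau}
c\delta^{1/2}\le\tau(p,\delta)\le C\delta^{1/m},\qquad
s^{1/m}\le\frac{\tau(p,s\delta)}{\tau(p,\delta)}\le s^{1/2}\quad(s\ge1).
\end{equation}

With $\tau=\tau(p,\delta)$, put
\[
\Phi_{p,\delta}(z,w)=\Phi_p(\tau z,\delta w),\qquad \phi_{p,\delta}(z,t)=\delta^{-1}\phi_p(\tau z,\delta t).
\]
In these coordinates we use the notation
\[
y=\im w-\phi_{p,\delta}(z,\re w),\qquad F^*(z,t)=F(z,t+i\phi_{p,\delta}(z,t)),
\]
and we call $y$ the height. The box $S(p,\delta)$ is parametrized by
\[
\Sigma=\{(z,t):|z|\le1,\ |t|\le1\}.
\]

By \eqref{normal} and \eqref{tau}, the difference $\phi_{p,\delta}(z,t)-\delta^{-1}P_p(\tau z)$ tends to zero as $\delta\to0$, with all derivatives, on compact sets and uniformly in $p$. So every sequence $(p_j,\delta_j)$ with $\delta_j\to0$ has a subsequence along which
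\begin{equation}\label{limit}
\phi_j:=\phi_{p_j,\delta_j}\longrightarrow P\quad\text{in } C^\infty_{\rm loc}.
\end{equation}
Here $P=P(z)$ is a real polynomial which is not pluriharmonic, $P(0)=0$, and $|P|\le1$ for $|z|\le1$.

From now on $\beta>0$ and the integer $k>m\beta$ are fixed. On $\Sigma$, the function $\phi_{p,\delta}$ differs from its Taylor polynomial of degree $2k+m$ by
\[
O(\tau^{2k+m+1}/\delta)=o(\delta^{2\beta}).
\]
Let $R$ be a real polynomial on $\cn$ of fixed degree, and let $\|R\|$ be the largest modulus of its coefficients. Substituting that Taylor polynomial for $\im w$ gives a polynomial $\widetilde R(z,t)$ with
\begin{equation}\label{tilde}
\deg\widetilde R\le(2k+m)\deg R,\qquad \sup_\Sigma|R^*-\widetilde R|\le\|R\|\,o(\delta^{2\beta}).
\end{equation}

\begin{lem}\label{engulf}
Let $\delta$ be small, $x\in S(p,\delta)$ and $0<s\le1$. Then $\Psi=\Phi_{p,\delta}^{-1}\circ\Phi_{x,s\delta}$ is a polynomial map of degree at most $m^2$, $|\Psi(0)|\le C$, and the coefficients of $\Psi-\Psi(0)$ are $O(s^{1/m})$. In particular $S(x,\delta)\subset S(p,C\delta)$.
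\end{lem}

\begin{proof}
By \eqref{tau} it suffices to show that, for $s=1$, the map $\Psi$ is bounded on the set $|z|,|w|\le1$. Let $r=\tau(p,\delta)$, $r'=\tau(x,\delta)$, $\varrho=\max(r,r')$ and
\[
\delta'=\sum_j\|P_{p,j}\|\varrho^j\ge(\varrho/r)^2\delta .
\]
Write $\Phi_p^{-1}\Phi_x(z,0)=(Z(z),W(z))$ and $b=\max_{|z|\le r'}|W|$. We have $|Z(0)|\le r$, $|W(0)|\le3\delta$ and
\[
Z(z)=Z(0)+Lz+O(|z|^2).
\]
The matrices $L^{\pm1}$ are bounded, because $\nu_x$ is close to $\nu_p$.

For $|z|\le r'$ the point $\Phi_x(z,0)$ is within $2\delta$ of $M$, and $|Z|+|W|\le C\delta^{1/m}$. Therefore \eqref{normal} gives
\begin{equation}\label{imW}
\im W(z)=P_p(Z(0)+Lz)+O(\delta)+o(1)(b+\delta'),\qquad |z|\le r'.
\end{equation}
As $W$ is a holomorphic polynomial of bounded degree, $b\le|W(0)|+C\max_{|z|\le r'}|\im W|$. Hence $b\le C\delta'$.

If $\varrho=r$, then $\delta'=\delta$. If $\varrho=r'$, then on the ball $|z|\le r'$ the distance from $P_p(Z(0)+Lz)$ to the pluriharmonic polynomials of degree at most $m^2$ is at least $c\delta'$. So \eqref{imW} yields $\delta'\le C\delta$. In both cases $r'\le Cr$ and $b\le C\delta$. Finally, replacing $w=0$ by $|w|\le\delta$ changes $\Phi_p^{-1}\Phi_x(z,w)$ by $O(\delta)$.
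\end{proof}

We also need two facts from one variable. In the rescaled coordinates, for $x=(z,t)\in\Sigma$ and $0<r\le1$, consider the plane domain
\[
D(x,r)=\{(z,w):|\re w-t|<r,\ 0<y<r\}.
\]
Its base $\{y=0\}$ is denoted by $I(x,r)$, and its centre is the point above $x$ at height $r/2$. For small $\delta$ this domain is a dilate of a $C^2$-small perturbation of a rectangle. Its Poisson kernel is therefore at most $C\operatorname{dist}(w,\partial D)|w-\zeta|^{-2}$. When $w$ is the centre, the kernel is at least $c/r$ on $I(x,r/2)$. For functions continuous on the closure of $D(x,r)$ this has the following consequences.
\begin{itemize}
\item[(H1)] Let $a\in\mathbb R$ and $b\ge0$. If $v$ is subharmonic, $v\le a$ on $I(x,r)$ and $v\le a+b(r/y)^{1/2}$ in $D(x,r)$, then $v\le a+Cby/r$ in $D(x,r/2)$.
\item[(H2)] If $G$ is holomorphic, $|\re G|\le b$ in $D(x,r)$ and $|G|\le b$ at the centre, then the mean of $|G|^2$ over $I(x,r/2)$ is at most $Cb^2$.
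\end{itemize}

\section{A minimum principle}\label{minimum}

Let $T(p,\delta)$ be the image under $\Phi_{p,\delta}$ of the set where $(z,\re w)\in\Sigma$ and $0\le y\le8$.

\begin{lem}\label{minprin}
There is $\eta\in(0,1)$ with the following property. If $\delta$ is small, $f\in A(\Omega)$, $|f|\le1$ on $T(p,\delta)$ and $|f|\ge1-\eta$ on $S(p,\delta)$, then $|f(p+\delta\nu_p)|\ge1/2$.
\end{lem}

\begin{proof}
Suppose not. Then there are functions $F_j=f_j\circ\Phi_{p_j,\delta_j}$, with $\delta_j\to0$, which are bounded by $1$ on the rescaled sets $T(p_j,\delta_j)$ and satisfy $\min_\Sigma|F_j^*|\to1$ and $|F_j(0,i)|<1/2$. We may assume \eqref{limit}, and that $F_j\to F$ locally uniformly in the domain
\[
|z|<1,\qquad|\re w|<1,\qquad0<\im w-P(z)<8 .
\]
By the maximum principle $|F|<1$ there. We shall find a point where $|F|=1$.

Since $P$ is not pluriharmonic, there is an arbitrarily small disc $Z(\zeta)=a+\zeta v$ near $0$ such that the mean of $P\circ Z$ over $\T$ equals $P(a)+y_0$ with $y_0\ne0$. Let $W$ be the polynomial with $\im W=P\circ Z$ on $\T$ and $\re W(0)=0$. We may assume that $|Z|$, $|W|$ and $|P\circ Z|$ are less than $1/4$ for $|\zeta|\le1$.

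We attach this disc to the rescaled boundary by Bishop's method \cite{B}. Let $\mathcal H$ be the conjugation operator on $\T$. By \eqref{limit}, for large $j$ the map $X\mapsto-\mathcal H[\phi_j(Z,X)]$ is a contraction of the unit ball about $\re W$ in the real space $C^{1/2}(\T)$. Its fixed point tends to $\re W$. This gives functions $W_j$ in the disc algebra such that $W_j\to W$ uniformly and $\im W_j=\phi_j(Z,\re W_j)$ on $\T$.

For $s$ in the triangle $\Delta=\{10|\re s|<\im s<4\}$ consider
\[
\zeta\mapsto F_j(Z(\zeta),W_j(\zeta)+s),\qquad\zeta\in\T .
\]
The Fourier coefficients of this function are holomorphic in $s\in\Delta$ and continuous at $s=0$. Let $\mu_j(s)$ be its mean, so that $|\mu_j|\le1$. When $\im s>1$, the whole translated disc has positive height. Hence the coefficients with negative indices vanish for these $s$, and therefore for all $s\in\Delta\cup\{0\}$. For the same reason
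\[
\mu_j(it)=F_j(a,W_j(0)+it),\qquad\max(0,-y_j)\le t<4,
\]
where $y_j\to y_0$ is the height of $(a,W_j(0))$.

Let $y_0>0$. The function $F_j(Z,W_j)$ on $\T$ belongs to the disc algebra. Its winding number is zero, because $F_j^*$ has no zeros on the convex set $\Sigma$. Thus its extension has no zeros in the disc, and $|\mu_j(0)|\ge\min_\Sigma|F_j^*|$. It follows that $|F(a,W(0))|=1$.

Let $y_0<0$. Then $\mu_j(-iy_j)$ is a value of $F_j^*$, so its modulus tends to $1$. As $-iy_0\in\Delta$, every limit of the $\mu_j$ is a unimodular constant. It follows that $|F(a,W(0)+2i)|=1$.
\end{proof}

\section{Local approximation by polynomials}\label{approx}

\subsection{Approximation inside the domain}
By a \emph{weight} we mean a function $\omega$ on $M\times(0,\infty)$ such that
\begin{equation}\label{weight}
\begin{gathered}
s^\beta\le\omega(p,s)\le\omega(p,as)\le a^\beta\omega(p,s)\qquad(a\ge1),\\
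\omega(x,s)\le C\omega(p,s)\qquad(x\in S(p,s),\ s\le\delta_0).
\end{gathered}
\end{equation}
The estimates below depend on $\omega$ only through the constant in \eqref{weight}. Let
\[
\|f\|_\omega=\sup_{p\in M,\ 0<s\le\delta_0}\frac{s^k|\nabla^kf(p+s\nu_p)|}{\omega(p,s)} .
\]
The next lemma is a form of the gain in complex tangential directions discovered by Stein \cite{St}.

\begin{lem}\label{decomp}
Let $f\in A(\Omega)$, $\|f\|_\infty\le1$, $\|f\|_\omega\le1$, and for small $\delta$ put $F=f\circ\Phi_{p,\delta}/\omega(p,\delta)$. Then $F=q+h$, where $q$ is a holomorphic polynomial of degree less than $k$ with $\|q\|\le C\delta^{-\beta}$, and for every $K\ge1$ and $\delta\le\delta(K)$
\begin{equation}\label{hlog}
|h|\le C_K\log(e+1/y)\qquad(|z|\le1,\ |w|\le K,\ y>0).
\end{equation}
If $\omega(p,s)\equiv s^\beta$, the logarithm can be omitted. Moreover, uniformly as $\delta\to0$,
\begin{equation}\label{dominant}
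\frac{\delta^k|\nabla^kf(p+4\delta\nu_p)|}{\omega(p,\delta)}\le C|\partial_w^kF(0,4i)|+o(1).
\end{equation}
\end{lem}

\begin{proof}
In the range given in \eqref{hlog} we have $\Phi_{p,\delta}(z,w)=x+s\nu_x$ with $s\asymp y\delta$ and $x\in S(p,C_K\delta)$. So \eqref{weight} implies
\begin{equation}\label{bloch}
|\partial_w^kF|\le C_Ky^{-k}.
\end{equation}
If $\omega(p,s)\equiv s^\beta$, we get $C_Ky^{\beta-k}$ instead.

Let $f_p=f\circ\Phi_p$, let $|a|+b\le k$, and fix a small $\delta_1$. Apply \eqref{bloch} at a scale $s\le\delta_1$ on the set $|z|\le1$, $|w-4i|\le1$, where $y\ge1$. Cauchy's estimates give
\[
|\partial_z^a\partial_w^{b+k}f_p(z,4is)|\le C\omega(p,s)s^{-b-k}\tau(p,s)^{-|a|},\qquad|z|\le\tau(p,s)/2 .
\]
At $s=\delta_1$ the derivatives of $f_p$ are bounded, since $\|f\|_\infty\le1$. Taylor's formula in $s$ now yields
\begin{equation}\label{mixed}
|\partial_z^a\partial_w^bf_p(z,4i\delta)|\le C+C\int_\delta^{\delta_1}\frac{\omega(p,s)}{s^b\,\tau(p,s)^{|a|}}\,\frac{ds}s,\qquad|z|\le\tau(p,\delta)/2 .
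\end{equation}

If $b<k$, then $b+|a|/2\le k-1/2$. By \eqref{tau} and \eqref{weight}, the right side of \eqref{mixed} is then $o(\omega(p,\delta)\delta^{-k})$. Together with the chain rule this proves \eqref{dominant}.

If $|a|+b=k$, then $b+|a|/m>\beta$, and the right side of \eqref{mixed} is at most $C\omega(p,\delta)\delta^{-b}\tau(p,\delta)^{-|a|}$. Use this with $2^m\delta$ in place of $\delta$, and put $\gamma=2^{m+2}$. It shows that all derivatives of $F$ of order $k$ are bounded at the points $(z,i\gamma)$, $|z|\le1$.

Let $q$ be the Taylor polynomial of $F$ of degree $k-1$ at $(0,i\gamma)$. Since $|F|\le\delta^{-\beta}$, we have $\|q\|\le C\delta^{-\beta}$. For $h=F-q$ and $b<k$, Taylor's formula in $z$ gives $|\partial_w^bh(z,i\gamma)|\le C$. We obtain the bounds on $h$ by integrating \eqref{bloch}, or its variant, $k$ times in $w$, first horizontally and then vertically.
\end{proof}

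\subsection{Approximation on the boundary}
In this subsection $\delta$ is small, $B\ge1$ and $d$ are fixed, and $F=f\circ\Phi_{p,\delta}$ for some $f\in A(\Omega)$. We assume that $F=q+h$, where $q$ is a holomorphic polynomial of degree less than $k$, and that
\begin{gather}
\|q\|\le B\delta^{-\beta},\qquad|h|\le B\log(e+1/y)\quad\text{for }(z,\re w)\in\Sigma,\ 0<y\le1,\label{A1}\\
\big||F^*|-|Q|^{1/2}\big|\le\eps\le B\quad\text{on }\Sigma,\qquad\text{where }Q\in\mathcal P_d.\label{A2}
\end{gather}
Put $\lambda=1+\max_\Sigma|Q|^{1/2}$. We claim that
\begin{equation}\label{size}
\|q\|\le C\lambda,\qquad|F|\le C\lambda\quad\text{for }(z,\re w)\in\tfrac34\Sigma,\ 0\le y\le\tfrac18 .
\end{equation}
Indeed, (H1) with $r=1/4$ gives $|F|\le C\lambda+C(1+\|q\|)y$ on this set. By compactness, $\|q\|\le C\max_{\frac34\Sigma}|q^*|$. Hence
\[
\|q\|\le C\lambda+C(1+\|q\|)y+C\log(e+1/y),\qquad0<y<1/8,
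\]
and a small fixed $y$ gives \eqref{size}.

For $x\in\Sigma$ with $Q(x)\ne0$ we write
\[
\kappa=|Q(x)|^{1/2},\qquad\sigma=\kappa/\lambda,\qquad\ell=\ell(x)=\log(e/\sigma).
\]
Let $V(x,r)$ be the set where $|(z,\re w)-x|\le r$ and $0\le y\le r$.

\begin{lem}\label{nozero}
Let $x\in\frac12\Sigma$, $\kappa>0$ and $\eps\le\eta\kappa/20$. Then
\[
\kappa/2\le|F|\le2\kappa\quad\text{on }V(x,r),\qquad r=c_0\sigma^{3m},
\]
for every sufficiently small constant $c_0$.
\end{lem}

\begin{proof}
The Lipschitz constant of $Q$ on $\Sigma$ is at most $C\lambda^2$. So $||F^*|-\kappa|\le\eta\kappa/10$ within the distance $r_1=c_1\sigma^2$ of $x$. By \eqref{size} and (H1),
\[
|F|\le(1+\eta/10)\kappa+C\lambda y/r_1\quad\text{on }V(x,r_1/8).
\]
Thus $|F|\le(1+\eta/2)\kappa$ on $V(x,r_2)$, where $r_2=c_2\sigma^3$.

Let $X\in V(x,r)$ have positive height. Write $\Phi_{p,\delta}(X)=x'+s\delta\nu_{x'}$ with $x'\in M$ and $s\le Cr$. The point $\Phi_{p,\delta}^{-1}(x')$ is within $Cr$ of $X$, so $x'\in S(p,\delta)$. By Lemma \ref{engulf},
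\[
\Phi_{p,\delta}^{-1}T(x',s\delta)\subset V(x,Cr^{1/m})\subset V(x,r_2)
\]
if $c_0$ is small. Lemma \ref{minprin}, applied to $f/((1+\eta/2)\kappa)$ at $(x',s\delta)$, gives $|F(X)|\ge\kappa/2$.
\end{proof}

\begin{lem}\label{good}
There is a constant $C_0$ with the following property. Let $x\in\frac12\Sigma$ and $\kappa\ge C_0\ell$. Let $r$ be as in Lemma \ref{nozero}, and put
\[
v=\log|F/q|,\qquad R=(\operatorname{sign}Q(x))\,Q-\widetilde{|q|^2}.
\]
Then $|q|\asymp\kappa$ and $|v|\le C\ell/\kappa$ in $D(x,r/2)$, and $|R(x)|\le C\ell\kappa$. Moreover, the mean of $|h^*|^2$ over $I(x,r/4)$ is at most $C\ell^2$.
\end{lem}

\begin{proof}
For large $C_0$ Lemma \ref{nozero} applies. In $D=D(x,r)$ we have $|h|\le C\ell(r/y)^{1/2}$, so $|h|\le\kappa/8$ at the centre. The oscillation of $q$ in $D$ is at most $C\lambda r\le\kappa/8$. Hence $|q|\asymp|F|\asymp\kappa$ in $D$, and
\begin{equation}\label{vint}
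|v|\le C(\ell/\kappa)(r/y)^{1/2}\quad\text{in }D.
\end{equation}
By \eqref{tilde}, \eqref{A1} and \eqref{A2}, on $I=I(x,r)$ we have $|F^*|^2-|q^*|^2=R+O(\kappa)$. Therefore
\[
v=\vartheta R/\kappa^2+O(1/\kappa)\quad\text{on }I,
\]
with a positive function $\vartheta\asymp1$.

Let $b=\kappa^{-2}\sup_I|R|$. By (H1), $|v|\le C(b+\ell/\kappa)$ in $D(x,r/2)$. On $I$ the function $R$ is a polynomial in $t$ of bounded degree. So there is an interval $I(x',cr)\subset I(x,r/2)$ on which $\pm R\ge cb\kappa^2$, for one choice of the sign. Applying (H1) to $\mp v$ in $D(x',cr)$, we get above $x'$
\[
\pm v\ge cb-C/\kappa-C(b+\ell/\kappa)\,y/r .
\]
Take for $y/r$ a small constant and compare with \eqref{vint}. This gives $b\le C\ell/\kappa$, and hence the bounds on $R(x)$ and $v$.

Choose the branch $G=\log(F/q)$ for which $|G|\le C\ell/\kappa$ at the centre of $D(x,r/2)$. Since $\re G$ is bounded, $|h|=|q||e^G-1|\le C\kappa|G|$. The last assertion now follows from (H2).
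\end{proof}

\begin{prop}\label{mean}
Under \eqref{A1} and \eqref{A2} we have $\int_{\frac12\Sigma}|h^*|^2\le C$.
\end{prop}

\begin{proof}
If $\lambda\le2$, this is contained in \eqref{size}. Let $\lambda>2$.

Suppose that $x\in\frac12\Sigma$ and $0<\kappa<C_0\ell$. Then $\lambda\le C_0\ell/\sigma$, so $\log\lambda\le C\ell$. On $I(x,\lambda^{-2}/8)$ we have $|F^*|\le C\ell$. By \eqref{size} and (H1), $|F|\le C\ell$ at the height $\lambda^{-3}/32$ above $x$. At this point also $|h|\le C\ell$, and hence $|q|\le C\ell$. As $\|q\|\le C\lambda$, it follows that $|q^*(x)|\le C\ell$. Thus $|h^*(x)|\le C\ell(x)$.

Every other point of $\frac12\Sigma$ with $Q(x)\ne0$ is the centre of an interval $I(x,r/4)$ from Lemma \ref{good}, on which $\ell\asymp\ell(x)$. For each fixed $z$ we cover these centres by a subfamily of the intervals with bounded overlap. Integration in $z$ then gives
\[
\int_{\frac12\Sigma}|h^*|^2\le C\int_\Sigma\log^2\frac{e\lambda}{|Q|^{1/2}} .
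\]
By the Remez inequality of Brudnyi and Ganzburg \cite{BrG}, the set where $|Q|\le s\max_\Sigma|Q|$ has measure at most $Cs^{1/d}$ in $\Sigma$. So the last integral is bounded.
\end{proof}

\section{Rigidity on model domains and proofs of the theorems}\label{proofs}

Let $P$ be a real polynomial which is not pluriharmonic, and let
\[
\Omega_P=\{|z|<1,\ \im w>P(z)\},\qquad M_P=\{|z|<1,\ \im w=P(z)\}.
\]
The following lemma rests on reflection in small discs attached to $M_P$.

\begin{lem}\label{rigid}
Let $g$ and $h$ be holomorphic in $\Omega_P$, where either $g=h$ or $g$ is a polynomial. Suppose that they extend continuously to a nonempty open set $\mathcal O\subset M_P$, on which $g\ne0$ and $\re(h\bar g)$ equals a polynomial $R$. Then $\partial_w^{n}h\equiv0$ for some $n$.
\end{lem}

\begin{proof}
Choose a point of $\mathcal O$, with coordinates $(a_0,t_0)$, at which some derivative $\partial^2P/\partial z_l\partial\bar z_{l'}$ is nonzero. Let $Z_a(\zeta)=a+r\zeta e_l$, where $e_l$ is the $l$-th basis vector. Let $W_a$ be the polynomial with $\im W_a=P\circ Z_a$ on $\T$ and $\re W_a(0)=0$. It depends polynomially on $a$ and $\bar a$. The coefficient of $\zeta$ in $\partial W_a/\partial\bar a_{l'}$ is
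\[
2ir\,\frac{\partial^2P}{\partial z_l\partial\bar z_{l'}}(a)+O(r^3).
\]
For a function $\psi$ holomorphic in $\Omega_P$ put
\[
\psi_{a,s}(\zeta)=\psi(Z_a(\zeta),W_a(\zeta)+s),\qquad\zeta\in\T,\ \im s>0.
\]
The Fourier coefficients of $\psi_{a,s}$ are holomorphic in $s$. Those with negative indices vanish for large $\im s$, because the whole disc then lies in $\Omega_P$. Hence they vanish identically.

Let $g_0$ be the value of $g$ at the chosen point. Fix a small $r$, a neighbourhood $\mathcal U$ of $a_0$ and a real open interval $J\ni t_0$ with two properties. First, $\partial W_a/\partial\bar a_{l'}$ is nonconstant in $\zeta$ for $a\in\mathcal U$. Second, for $a\in\mathcal U$ and $s\in J$ the circle $(Z_a,W_a+s)(\T)$ lies in $\mathcal O$, and $|g-g_0|<|g_0|$ on it.

For such $a$ and $s$, the functions $h_{a,s}$, $g_{a,s}$ and $1/g_{a,s}$ belong to the disc algebra. On the circle we have
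\[
h=R/\bar g\quad\text{if }g=h,\qquad h=(2R-\bar hg)/\bar g\quad\text{if $g$ is a polynomial.}
\]
The factors $\bar h$ and $1/\bar g$ have no positive frequencies. The other factors are trigonometric polynomials of degree at most some $n_0$, independent of $a$ and $s$. So the Fourier coefficients of $h_{a,s}$ with indices greater than $n_0$ vanish for $s\in J$. By uniqueness they vanish for $\im s>0$.

Now suppose that $\psi_{a,s}$ is a polynomial in $\zeta$ of degree at most $j$ for all $a\in\mathcal U$ and $\im s>0$. Then so are
\[
\frac{\partial\psi_{a,s}}{\partial s}=(\partial_w\psi)_{a,s}\qquad\text{and}\qquad
\frac{\partial\psi_{a,s}}{\partial\bar a_{l'}}=(\partial_w\psi)_{a,s}\,\frac{\partial W_a}{\partial\bar a_{l'}} .
\]
The last factor is nonconstant, so $(\partial_w\psi)_{a,s}$ has degree at most $j-1$, and is zero if $j=0$. By induction, $\partial_w^{n_0+1}h$ vanishes at all the points $(Z_a(1),W_a(1)+s)$. These fill an open subset of $\Omega_P$.
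\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the weight.} Let $\rho(p)$ be the infimum of the $\delta\le\delta_0$ for which $p\in S(\xi,\delta)$, and let $\rho(p)=\delta_0$ if there are none. For $0\le\epsilon\le1$ put
\[
\omega(p,s)=(\epsilon+\rho(p)+s)^\beta .
\]
If $\rho(p)+s$ is small, Lemma \ref{engulf} gives $S(p,s)\subset S(\xi,\delta')$ with $\delta'=C(\rho(p)+s)$. Hence $\omega$ is a weight, uniformly in $\xi$ and $\epsilon$.

For $f\in A(\Omega)$ let
\[
\theta=\|f\|_\infty+\sup_{0<\delta\le\delta_0}\delta^{-\beta}E_d(f;\xi,\delta).
\]
We claim that, with $d'=dm^2(2k+m)$,
\begin{equation}\label{transfer}
E_{d'}(f;p,s)\le C\theta\,\omega(p,s)\qquad\text{for all $p\in M$ and small $s$.}
\end{equation}
We may take $\theta=1$. If $\rho(p)+s$ is not small, use $Q=0$. Otherwise take $Q\in\mathcal P_d$ with $||f|-|Q|^{1/2}|\le2\delta'^\beta$ on $S(\xi,\delta')$. In the coordinates $\Phi_{\xi,\delta'}$ its coefficients are bounded. By Lemma \ref{engulf}, in the coordinates $\Phi_{p,s}$ it becomes a real polynomial $R$ on $\cn$, of degree at most $dm^2$ and with bounded coefficients. By \eqref{tilde}, $|R^*|^{1/2}$ and $|\widetilde R|^{1/2}$ differ by $O(s^\beta)$. This proves \eqref{transfer}.

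For $\epsilon>0$, Cauchy's estimates show that $\|f\|_\omega<\infty$. We shall prove that
\begin{equation}\label{apriori}
\|f\|_\omega\le C\theta,
\end{equation}
with $C$ independent of $f$, $\xi$ and $\epsilon\in(0,1]$.

\emph{Step 2: blow-up.} Suppose that \eqref{apriori} fails. Then there are $f_j$, $\xi_j$, $\epsilon_j$, with weights $\omega_j$, such that $\|f_j\|_{\omega_j}=1$ and $\theta_j\to0$. Choose $p_j$ and $\delta_j$ with
\[
(4\delta_j)^k|\nabla^kf_j(p_j+4\delta_j\nu_{p_j})|\ge\tfrac12\,\omega_j(p_j,4\delta_j).
\]
The left side is at most $C\theta_j$, so $\delta_j\to0$. We may assume \eqref{limit}.

Let $F_j=q_j+h_j$ be given by Lemma \ref{decomp} at $(p_j,\delta_j)$. By \eqref{hlog}, a subsequence of $h_j$ converges locally uniformly in $\Omega_P$ to a holomorphic function $h$. From \eqref{dominant}, \eqref{weight} and $\|f_j\|_{\omega_j}=1$ we obtain
\begin{equation}\label{contra}
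\partial_w^kh(0,4i)\ne0,\qquad|\partial_w^kh(0,is)|\le Cs^{\beta-k}\quad(s\ge1).
\end{equation}
Since $k>\beta$, it follows that $h(0,\cdot)$ is not a polynomial.

By \eqref{transfer}, conditions \eqref{A1} and \eqref{A2} hold for $F_j$, with a fixed $B$, with $Q_j\in\mathcal P_{d'}$, and with errors $\eps_j\to0$. Let $\lambda_j=1+\max_\Sigma|Q_j|^{1/2}$.

\emph{Step 3: boundary values of the limit.} We use the following observation. Let $u_j$ be uniformly bounded and continuous on $V(x,r)$, and harmonic in $w$. Suppose that $u_j^*$ converges uniformly to a smooth function $u_0$, and that $u_j\to\re G$ where the height is positive, with $G$ holomorphic. By (H1), above a point $x'$ near $x$ we have
\[
|u_j-u_0(x')|\le o(1)+Cr'+Cy/r'
\]
for all small $r'$ and $y<r'/2$. So $\re G$ has the boundary values $u_0$. These are smooth, and the sections of $\Omega_P$ are half-planes. Hence $\partial_wG$ is bounded near $x$, and $G$ extends continuously to $M_P$ there.

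Passing to a subsequence, we have one of two cases.

Suppose first that $\lambda_j$ is bounded. By \eqref{size} we may assume that $q_j\to q$ and $Q_j\to Q$. Then $F_j\to F=q+h$. If $Q=0$, then (H1) shows that $F$ has zero boundary values over $\frac12\Sigma$. So $F=0$, contrary to \eqref{contra}. Hence $Q(x)\ne0$ at an interior point $x$ of $\frac12\Sigma$. By Lemma \ref{nozero}, the observation applies to $u_j=\log|F_j|$. Thus, near $x$, the function $F$ is continuous up to $M_P$ and $|F|^2=\pm Q\ne0$ on $M_P$. Lemma \ref{rigid}, with both functions equal to $F$, shows that $h(0,\cdot)$ is a polynomial. This is a contradiction.

Suppose now that $\lambda_j\to\infty$. We may assume that $q_j/\lambda_j\to g$ and $Q_j/\lambda_j^2\to Q\ne0$. Choose an interior point $x$ of $\frac12\Sigma$ with $Q(x)\ne0$. For large $j$, Lemma \ref{good} applies at all points of a fixed neighbourhood of $x$, with $\kappa\asymp\lambda_j$ and $r\asymp\ell\asymp1$. So $g\ne0$ there, and the functions
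\[
u_j=\lambda_j\log|1+h_j/q_j|
\]
are uniformly bounded on a fixed set $V(x,r)$. Where the height is positive they converge to $\re(h/g)$.

The same lemma bounds the polynomials $R_j/\lambda_j$ on a fixed open set, so we may assume that they converge to a polynomial $R$. Near $x$ we have $|F_j^*|^2-|q_j^*|^2=R_j+o(\lambda_j)$. Therefore
\[
u_j^*=\frac{\lambda_j}2\log\Big(1+\frac{R_j+o(\lambda_j)}{|q_j^*|^2}\Big)\longrightarrow\frac R{2|g|^2}\bigg|_{M_P}
\]
uniformly near $x$. By the observation, $h$ is continuous up to $M_P$ near $x$, and $2\re(h\bar g)=R$ there. Lemma \ref{rigid} again makes $h(0,\cdot)$ a polynomial. This contradiction proves \eqref{apriori}.

\emph{Step 4: conclusion.} Under the hypotheses of the theorem, $\theta\le2$. Letting $\epsilon\to0$, we get $\|f\|_\omega\le C$ for the weight with $\epsilon=0$. Since $\omega(\xi,\delta)=\delta^\beta$ for this weight, \eqref{m1} follows.

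For small $\delta$, apply Lemma \ref{decomp} to $f/C$ at $(\xi,2^m\delta)$. Together with \eqref{hyp} it gives \eqref{A1} and \eqref{A2}. By \eqref{tau}, the box $S(\xi,\delta)$ corresponds to a subset of $\frac12\Sigma$ of measure at least $c$. Hence \eqref{m2} follows from Proposition \ref{mean}. For the remaining $\delta$ take $q_\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The norm is dominated by the right side, by \eqref{m1} and homogeneity. This part holds for every $d\ge1$.

Conversely, let $\|f\|_{\Lambda_\beta(\Omega)}\le1$ and let $\delta$ be small. Lemma \ref{decomp} with $\omega(p,s)=s^\beta$ gives $|F^*|=|q^*|+O(1)$ on $\Sigma$. By \eqref{tilde}, the polynomial $Q=\widetilde{|q|^2}\in\mathcal P_d$ satisfies $|q^*|=|Q|^{1/2}+O(1)$. Thus $E_d(f;p,\delta)\le C\delta^\beta$. For the remaining $\delta$ take $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
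The box $S(p,\delta)$ lies in a coordinate ball of radius $C\delta^{1/m}$. If $|f|$ has norm at most $1$ in $\Lambda_\alpha(M)$, then on this ball it is within $C\delta^{\alpha/m}$ of a real polynomial $\Pi$ of degree at most $\alpha$. Take $Q=\Pi^2$ and apply Theorem \ref{char} with $\beta=\alpha/m$. This gives \eqref{g1}.

For \eqref{g2}, let $Q$ approximate $|f|^2$ in the same way, and use the inequality $||f|-|Q|^{1/2}|\le||f|^2-Q|^{1/2}$.
\end{proof}

\section{Remarks}\label{remarks}

The exponents in \eqref{g1} and \eqref{g2} cannot be increased. Let $m$ be even, write $\zeta=(\zeta_1,\zeta')\in\cn$, and let
\[
\Omega=\{|\zeta_1|^2+|\zeta'|^m<1\},\qquad f_j=\zeta_1^{2j}.
\]
This domain has type $m$, and $|f_j|=(1-|\zeta'|^m)^j$ on $M$. The derivatives of order $l$ of this function and of its square are $O(j^{l/m})$. By interpolation, both have norm $O(j^{\alpha/m})$ in $\Lambda_\alpha(M)$. On the other hand, $\|f_j\|_{\Lambda_\beta(\Omega)}\ge cj^\beta$ for every $\beta>0$. For the ball and $0<\alpha<1$, Shirokov \cite{Sh3} gave a single function showing that $\alpha/2$ is sharp.

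The assumption of finite type cannot be dropped. Replace $|\zeta'|^m$ by $2\exp(-|\zeta'|^{-2})$ in this example. Then each derivative of $|f_j|$ on $M$ is bounded by a power of $\log j$, so no estimate like \eqref{g1} holds with any pair of positive exponents. Nor can $A(\Omega)$ be replaced by $H^\infty(\Omega)$, because the ball carries nonconstant inner functions \cite{A}.

The arXiv version of \cite{V} contains an example meant to show that some loss of smoothness occurs for outer functions in the ball. It is a function of $\zeta_1$ alone, and the construction controls its modulus only for $|\zeta_1|=1$. On the sphere, however, $\zeta_1$ ranges over the closed disc. So that construction does not supply the hypothesis of Corollary \ref{ball}.

A third question in \cite{V} is whether the hypothesis on $|f|$ may be imposed only in the mean. We do not answer it: Lemma \ref{minprin} uses a lower bound for $|f|$ at every point of a box.

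\end{document}
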